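\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\E}{{\bf E}}
\newcommand{\Cov}{{\bf Cov}}
\newcommand{\Ent}{{\bf Ent}}
\newcommand{\RR}{\mathbb R}
\newcommand{\zo}{\{0,1\}}
\newcommand{\zon}{\{0,1\}^n}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{{\bf 1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sgn}{\mathrm{sign}}

\title{Junta Approximation of Submodular Functions\\ Beyond Product Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over a product distribution with biases bounded away from $0$ and $1$, every submodular $f:\zon\to[0,1]$ is $\eps$-close to a function of $\tilde O(1/\eps^2)$ variables. Feldman and Vondr\'ak, who proved this, asked for which other distributions such a statement holds. We show that it needs neither independence nor rapid mixing. Call a distribution \emph{bounded} if no coordinate is nearly determined by the others.
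\begin{itemize}
\item Every submodular function is $\eps$-close, under all bounded distributions at once, to a function that is Lipschitz for one weighted Hamming metric of total weight $O(\log\frac1\eps)$.
\item As a consequence, $\tilde O(1/\eps^2)$ variables suffice for every bounded distribution that is log-supermodular, or weakly dependent, or a mixture of few product distributions. This covers ferromagnetic Ising models at all temperatures and determinantal processes. For monotone functions the approximation can be made multiplicative.
\item For the Ising model on graphs of maximum degree $\Delta$ we find the exact threshold. Juntas of size $\tilde O(1/\eps^2)$ exist whenever the coupling exceeds $-\mathrm{artanh}\frac1{\Delta-1}$. Below that value $n^{\Omega(1)}$ variables can be necessary, and learning can take $2^{n^{\Omega(1)}}$ examples.
\end{itemize}
We give learning algorithms that are not told the distribution. We also show that XOS functions can be PMAC-learned within a constant factor, in polynomial time, under every bounded distribution. In particular, the polynomial lower bounds on the approximation factor for submodular and XOS valuations disappear when the bits of the examples are perturbed at a constant rate.
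\end{abstract}

\section{Introduction}

Submodular functions describe diminishing returns, and they are the standard model for the value of a bundle of goods or of a set of measurements. Balcan and Harvey \cite{BH18} asked whether such a function can be learned from its values on random sets. Answers are known at two extremes. If the sets come from an arbitrary distribution, then polynomially many examples do not determine a monotone submodular function even within a factor $\tilde\Omega(n^{1/3})$ \cite{BH18}. If the elements are chosen independently, the function has very little complexity. Feldman and Vondr\'ak \cite{FV16} proved that it is then $\eps$-close to a \emph{junta}, a function of few variables, of size $O(\eps^{-2}\log\frac1\eps)$. This is optimal up to the logarithm.

The sets that one meets in applications fall between the extremes. Goods are bought together or in place of one another, and buyers come in types. The usual models for such data are Ising models, determinantal processes and mixtures. Feldman and Vondr\'ak close their paper by asking which assumptions on the distribution, other than independence, lead to junta approximations. That question is the subject of this paper.

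The known proofs fix the important variables and then use concentration of measure for the others \cite{GHRU11,FKV13,FV16}, or they use hypercontractivity, as in Friedgut's theorem \cite{Fri98}. One may hope to carry these tools over to rapidly mixing distributions. They fail when there is long-range order. In a ferromagnet at low temperature even the average of the coordinates is not concentrated, although every variable has negligible influence on it. We show that submodular functions are nevertheless juntas in this regime, while the closely related XOS functions can fail to be juntas under positive correlations.

\subsection{Our Results}

A distribution $D$ on $\zon$ is \emph{$\delta$-bounded} if, given any values of the other coordinates, each coordinate equals $1$ with probability in $[\delta,1-\delta]$. An arbitrary distribution becomes $\delta$-bounded when each bit is flipped independently with probability $\delta\le\frac12$. Some assumption of this kind is needed, since already for product distributions the junta must have size $\Omega(1/\delta)$ \cite{FV16}. Throughout, $\delta\in(0,\frac12]$ and $\eps,\eta,\gamma\in(0,\frac12)$.

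\subsubsection{Structural results}

For weights $m\in\RR_+^n$ let $d_m(x,y)=\sum_j m_j|x_j-y_j|$. A function $g$ is \emph{$m$-Lipschitz} if $|g(x)-g(y)|\le d_m(x,y)$ for all $x,y$. Our starting point is an approximation that does not depend on the distribution.

\begin{theorem}\label{thm:lip}
For every submodular $f:\zon\to[0,1]$ there are weights $m$ with $\|m\|_1=O(\frac1\delta\log\frac1{\delta\eta})$ and an $m$-Lipschitz function $g:\zon\to[0,1]$ such that $\E_D|f-g|\le\eta$ for every $\delta$-bounded distribution $D$.
\end{theorem}

The exact Lipschitz constants of a submodular function can add up to $n$, as they do for the OR function. The theorem replaces this sum by a quantity independent of $n$. It turns the junta problem into a question about Lipschitz functions, which we can answer for three kinds of distributions. We call $D$ \emph{$\kappa$-tame}, for $\kappa\ge1$, if one of the following holds (see Section~\ref{sec:dist}):
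\begin{enumerate}
\item[(a)] $D$ is log-supermodular, possibly after complementing some coordinates;
\item[(b)] $D$ is weakly dependent with constant $\kappa$;
\item[(c)] $D$ is a mixture of at most $2^{\kappa-1}$ product distributions.
\end{enumerate}
No restriction is placed on the strength or the range of the correlations in (a).

\begin{theorem}\label{thm:junta}
Let $D$ be $\delta$-bounded and $\kappa$-tame. For every submodular $f:\zon\to[0,1]$ there is a function $h$ of $O(\frac{\kappa}{\delta^2\eps^2}\log^2\frac1{\delta\eps})$ variables with $\E_D[(f-h)^2]\le\eps^2$.
\end{theorem}

The dependence on $\eps$ is optimal up to logarithms, because linear functions need $\Omega(1/\eps^2)$ variables under the uniform distribution \cite{FV16}. The linear dependence on $\kappa$ is necessary in case (c), and boundedness alone is not enough for any $\delta<\frac12$ (Theorem~\ref{thm:smooth-lb}).

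For the most studied family of correlated distributions we determine where the junta theorem stops. The Ising model on a graph $G$ with coupling $\beta$ gives $\sigma\in\{-1,1\}^n$ probability proportional to $\exp(\beta\sum_{uv\in G}\sigma_u\sigma_v)$. We identify $\sigma$ with $x=(\one+\sigma)/2$.

\begin{theorem}\label{thm:ising}
Fix $\Delta\ge3$ and $\beta\in\RR$, and let $\beta_c=\mathrm{artanh}\frac1{\Delta-1}$. Consider Ising models with coupling $\beta$ on graphs of maximum degree at most $\Delta$.
\begin{enumerate}
\item If $\beta>-\beta_c$, then under every such model every submodular $f:\zon\to[0,1]$ is within $\ell_2$-error $\eps$ of a junta of size $O(\eps^{-2}\log^2\frac1\eps)$. On bipartite graphs this holds for all $\beta$.
\item If $\beta<-\beta_c$, there is $\eps_0>0$ and, for all large $n$, such a model with the following properties. Some monotone submodular $f:\zon\to[0,1]$ has $\ell_1$-distance at least $\eps_0$ from all juntas of size $n^{\Omega(1)}$. Learning monotone submodular functions to $\ell_1$-error $\eps_0$ takes $2^{n^{\Omega(1)}}$ examples or value queries.
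\end{enumerate}
\end{theorem}

Thus the ferromagnetic phase transition at $+\beta_c$ has no effect on the result. The threshold $-\beta_c$ is also the point where approximating the partition function becomes NP-hard \cite{JS93,SST14,SS14,GSV16}, but our lower bound is unconditional.

In the PMAC model \cite{BH18}, $h$ is an \emph{$(\alpha,\eps)$-approximation} of $f$ if $\Pr_D[f\le h\le\alpha f]\ge1-\eps$. The multiplicative junta theorem of \cite{FV16} extends to the same three classes.

\begin{theorem}\label{thm:mult}
Let $D$ be $\delta$-bounded and $\kappa$-tame. Every monotone submodular $f:\zon\to\RR_+$ has a $(1+\gamma,\eps)$-approximation that depends on $O(\frac{\kappa}{\gamma^2\delta^4}\log^3\frac1{\gamma\delta\eps})$ variables.
\end{theorem}

For XOS functions the analogue of Theorem~\ref{thm:junta} is false in case (a), whatever function of $\eps$ is allowed as the junta size (Theorem~\ref{thm:xos-lb}). A constant factor, on the other hand, can be achieved under every bounded distribution.

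\begin{theorem}\label{thm:xos}
Let $f$ be an XOS function. Under every $\delta$-bounded distribution, $f$ has a $(1+\frac2\delta,\eps)$-approximation that depends on $O(\frac1\delta\log\frac1\eps)$ variables. Under the uniform distribution, it has a $(1+\gamma,\eps)$-approximation that depends on $2^{O(1/(\gamma^2\eps))}$ variables.
\end{theorem}

The second statement answers another question from \cite{FV16}. Figure~\ref{fig:table} summarizes the additive results.

\medskip\noindent{\bf Proof technique.}
The weight $m_j$ is a multiple of the average marginal value of $j$ on a sparse random set. A sample from a bounded distribution contains several independent sparse sets, and marginal values only decrease as the set grows. So the marginal values rarely exceed the weights. We bound the \emph{total} excess over all $n$ variables, and then integrate along segments of the multilinear extension to obtain Theorem~\ref{thm:lip}.

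The junta consists of the heavy variables together with a sample of variables drawn in proportion to the weights. The sampled variables may have almost no influence on $f$. Their purpose is to reveal the phase of the system. In the log-supermodular case they determine the linear function $\sum_j m_jx_j$ approximately, and the FKG inequality shows that no $m$-Lipschitz function fluctuates much more than this linear function.

The lower bounds use distributions with exponentially many phases, arranged as an error-correcting code. A submodular function can vary independently from one phase to the next.

\begin{figure}[t]
\centering
\begin{tabular}{|l|c|c|}\hline
Bounded distribution & Junta size & Source\\\hline\hline
product & $\tilde\Theta(1/\eps^2)$ & \cite{FV16}\\\hline
log-supermodular & $\tilde\Theta(1/\eps^2)$ & Thm.~\ref{thm:junta}\\\hline
strongly Rayleigh & $\tilde\Theta(1/\eps^2)$ & Thm.~\ref{thm:junta}\\\hline
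mixture of $r\ge2$ products & $\log r\cdot\tilde O(1/\eps^2)$ and $\Omega(\log r)$ & Thms.~\ref{thm:junta}, \ref{thm:smooth-lb}\\\hline
Ising, $\beta>-\beta_c$ & $\tilde O(1/\eps^2)$ & Thm.~\ref{thm:ising}\\\hline
Ising, $\beta<-\beta_c$ & $n^{\Omega(1)}$ & Thm.~\ref{thm:ising}\\\hline
arbitrary & $\Omega(n)$ & Thm.~\ref{thm:smooth-lb}\\\hline
\end{tabular}
\caption{\small Worst-case junta size for submodular functions with range $[0,1]$ and $\ell_2$-error $\eps$, for fixed $\delta<\frac12$. Lower bounds that do not mention $\eps$ hold for a small constant $\eps$.}\label{fig:table}
\end{figure}

\subsubsection{Applications}

Our learning algorithms receive the parameters $\delta$ and $\kappa$ but no description of $D$. They succeed with probability at least $2/3$.

\begin{theorem}\label{thm:learn}
Let $D$ be $\delta$-bounded and $\kappa$-tame, and let $k=\frac{\kappa}{\delta^2\eps^2}\log^2\frac1{\delta\eps}$. A submodular $f:\zon\to[0,1]$ can be learned to $\ell_2$-error $\eps$ from $2^{O(k)}\log n$ random examples in time
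\begin{enumerate}
\item $n^{O(k)}$ in general;
\item $\poly(n)\,2^{O(k)}$ if value queries are also allowed;
\item $\tilde O(n)\,2^{O(k)}$, without value queries, if $f$ is monotone and $D$ is log-supermodular.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:pmac}
Under every $\delta$-bounded distribution, a $(1+\frac4\delta,\eps)$-approximation of an XOS function can be learned from random examples in time $\tilde O(n)\cdot(1/\eps)^{O(1/\delta)}$.
\end{theorem}

Without boundedness, the best factor for XOS functions is $\tilde\Theta(\sqrt n)$ \cite{BCIW12,BDF12}. Theorem~\ref{thm:pmac} applies in particular to all nonnegative monotone submodular functions.

\smallskip\noindent{\bf Organization.}
Section~\ref{sec:prelim} defines the classes of functions and distributions. Section~\ref{sec:submod} proves the approximation theorems for submodular functions, and Section~\ref{sec:xos} those for XOS functions. The lower bounds are in Section~\ref{sec:lb} and the algorithms in Section~\ref{sec:learn}.

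\subsection{Related Work}

Learning submodular functions over product distributions was studied in \cite{BH18,GHRU11,CKKL12,FKV13,FV16,FV15}. The closest of these to our Theorem~\ref{thm:lip} are the two papers of Feldman and Vondr\'ak. The idea of measuring marginal values on sparse random sets, and of amplifying the resulting probability bounds with the boosting lemma of Goemans and Vondr\'ak \cite{GV06}, comes from \cite{FV16}. In \cite{FV15} it is used to bound the number of variables whose marginal value exceeds a given level with noticeable probability. We add a weight for each variable, a bound on the summed excess, and a Lipschitz approximation valid for all bounded distributions. For product distributions, the bound in \cite{FV16} is better than Theorem~\ref{thm:junta} by a factor $\frac1\delta\log\frac1{\delta\eps}$.

Several tools of Boolean analysis have been extended to dependent variables. Koehler, Lifshitz, Minzer and Mossel \cite{KLMM23} prove influence inequalities for measures with good mixing. Chandrasekaran, Gaitonde, Moitra and Vasilyan \cite{CGMV26} develop low-degree learning for non-product measures. We know of no earlier junta theorem of polynomial size for submodular functions in such settings, and of none at low temperature.

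The comparison of a Lipschitz function with a linear one under positive association goes back to Newman \cite{New80}. For mixtures we use the minimum-distance estimate of Yatracos \cite{Yat85}. Our lower bounds perturb a strictly concave function of $|x|$, as in \cite{FKV13}. Codes were used to build hard submodular functions by Dobzinski and Vondr\'ak \cite{DV13}. Adamczyk, Ueltzen and Vondr\'ak \cite{AUV26} show the related fact that polynomially many samples do not give uniform convergence for submodular functions. The graph gadgets in Theorem~\ref{thm:ising} were developed for hardness of counting \cite{Sly10,SS14,GSV16,CGG16}.

\section{Preliminaries}\label{sec:prelim}

We identify points of $\zon$ with subsets of $[n]$. We write $x_J$ for the coordinates of $x$ in $J$, $\bar J=[n]\setminus J$, and $a_+=\max\{a,0\}$. Logarithms are to base $2$, and $\|X\|_q=(\E|X|^q)^{1/q}$ for a random variable $X$. For $y\in[0,1]^n$, $\mu_y$ is the product distribution with mean $y$. For a number $p$ we put $\mu_p=\mu_{p\one}$.

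\subsection{Classes of functions}

The derivative $\partial_jf(x)=f(x\cup\{j\})-f(x\setminus\{j\})$ does not depend on $x_j$. The function $f$ is \emph{monotone} if all derivatives are nonnegative, and \emph{submodular} if all derivatives are non-increasing in $x$. Its multilinear extension is $F(y)=\E_{\mu_y}f$, and $\partial_jF(y)=\E_{\mu_y}\partial_jf$. If $f$ is submodular, then $\partial_jF$ is non-increasing on $[0,1]^n$.

An \emph{XOS} function is a maximum of functions $c_0+\sum_jc_jx_j$ with all $c_j\ge0$. We allow the constant term so that the class is closed under fixing variables and contains every nonnegative monotone submodular function. An XOS function satisfies, for all $x$ and $J$,
\begin{equation}\label{eq:subadd}
f(x\cap J)\le f(x)\le f(x\cap J)+f(\bar J).
\end{equation}

\subsection{Classes of distributions}\label{sec:dist}

A \emph{restriction} of $D$ is the law of the remaining coordinates given the values of some coordinates. Marginals and restrictions of a $\delta$-bounded distribution are $\delta$-bounded. Sampling the coordinates one at a time shows that such a distribution stochastically dominates $\mu_\delta$.

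\medskip\noindent{\bf Log-supermodular distributions.}
These satisfy $D(x\cup y)D(x\cap y)\ge D(x)D(y)$. The class is closed under restriction. By the FKG inequality \cite{FKG71}, any two monotone functions have nonnegative covariance under such a distribution. Ising models with nonnegative couplings and arbitrary external fields are examples. An Ising model with $\beta<0$ on a bipartite graph becomes log-supermodular when one side is complemented.

\medskip\noindent{\bf Weakly dependent distributions.}
A random variable $X$ is \emph{$s$-subgaussian} if $\E e^{\lambda X}\le e^{\lambda^2s^2}$ for all real $\lambda$. We use the standard fact that, for $q\ge2$, the maximum absolute value of $R$ such variables has $q$-norm $O(s\sqrt{q+\log R})$.

\begin{definition}
$D$ is \emph{weakly dependent with constant $\kappa$} if, under every restriction of $D$, for all weights $m$ on the free coordinates and every $m$-Lipschitz $g$, the variable $g-\E g$ is $\sqrt\kappa\,\|m\|_2$-subgaussian.
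\end{definition}

There are two standard sources of examples. First, suppose that every restriction satisfies approximate tensorization of entropy, $\Ent(\phi)\le C\sum_j\E\,\Ent_j(\phi)$ for $\phi\ge0$, where $\Ent_j$ is taken over coordinate $j$ with the others fixed. Hoeffding's lemma gives $\Ent_j(e^{\lambda g})\le\frac18\lambda^2m_j^2\,\E_je^{\lambda g}$, and Herbst's argument gives weak dependence with constant $C/8$. Chen, Liu and Vigoda prove this property for bounded, spectrally independent spin systems on graphs of bounded degree. We need the following case.

\begin{fact}[\cite{CLV21}]\label{fact:clv}
If $|\beta|<\beta_c$, every restriction of an Ising model with coupling $\beta$ and maximum degree $\Delta$ satisfies approximate tensorization of entropy with a constant depending only on $\beta$ and $\Delta$.
\end{fact}

Second, let $D$ be strongly Rayleigh. Then, in any restriction, the laws given $x_j=0$ and given $x_j=1$ can be coupled to differ in at most one other coordinate \cite{BBL09,PP14}. Reveal the coordinates in order of decreasing weight. Revealing $x_j$ moves the conditional mean of $g$ within an interval of length $2m_j$, so Azuma's inequality gives weak dependence with constant $1$. An example is the determinantal process $D(x)\propto\det L_{x,x}$, where $L$ is symmetric with spectrum in $[\lambda,1/\lambda]$ and $0<\lambda\le1$. Its conditional odds are Schur complements of principal submatrices of $L$, so it is $\frac\lambda{1+\lambda}$-bounded.

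\medskip
A restriction of a mixture of $r$ product distributions is again a mixture of at most $r$ product distributions. Hence every restriction of a $\kappa$-tame distribution is $\kappa$-tame.

\section{Junta Approximations of Submodular Functions}\label{sec:submod}

\subsection{Approximation By Lipschitz Functions}

We prove the following form of Theorem~\ref{thm:lip}. The extra generality in its last part is used for multiplicative approximation.

\begin{lemma}\label{lem:lip}
Let $f:\zon\to[0,1]$ be submodular, let $t=\lceil2\log\frac8{\delta\eta}\rceil$, and let $K=8t/\delta$. There are weights $m$ and a function $e:\zon\to\RR_+$ such that:
\begin{enumerate}
\item $\|m\|_1\le K$;
\item $\E_D\,e\le\eta$ for every $\delta$-bounded $D$;
\item if the multilinear extension of $f':\zon\to\RR$ satisfies $|\partial_jF'|\le|\partial_jF|$ on $[0,1]^n$ for all $j$, then some $m$-Lipschitz $g$ satisfies $|f'-g|\le e$ everywhere.
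\end{enumerate}
\end{lemma}

Theorem~\ref{thm:lip} follows by taking $f'=f$ and truncating $g$ to $[0,1]$. The logarithm cannot be removed. If $f$ is the OR of $\lfloor\log\frac1{8\eta}\rfloor$ variables and $\E_{\mu_{1/2}}|f-g|\le\eta$, then $|f-g|\le\frac18$ everywhere on that cube, so each of these variables needs weight at least $\frac34$.

We first bound the amount by which the marginal values exceed their averages on a sparser set.

\begin{lemma}\label{lem:excess}
Let $f:\zon\to[0,1]$ be submodular, $p\in(0,1)$, and $t\ge1$ an integer. Put $b_j=\E_{\mu_{p/t}}(\partial_jf)_+$. Then
\[
\sum_jb_j\le\frac tp\qquad\text{and}\qquad\sum_j\E_{\mu_p}(\partial_jf-2b_j)_+\le2^{1-t}\,\frac tp .
\]
\end{lemma}

\begin{proof}
Fix $x$ and let $P=\{j\in x:\partial_jf(x)>0\}$. Add the elements of $P$ one at a time to $x\setminus P$. By submodularity the step that adds $j$ gains at least $\partial_jf(x)$. Hence $\sum_jx_j(\partial_jf(x))_+\le1$. Take expectations under $\mu_{p/t}$. Since $\partial_jf$ is independent of $x_j$, this gives $\frac pt\sum_jb_j\le1$.

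The event $\{\partial_jf>a\}$ is closed under taking subsets. The union of $t$ independent samples from $\mu_{p/t}$ has law $\mu_{p'}$ for some $p'\le p$, and if the union lies in the event then so does each sample. Therefore
\[
\Pr_{\mu_p}[\partial_jf>a]\le\Pr_{\mu_{p/t}}[\partial_jf>a]^t .
\]
For $a>2b_j$, Markov's inequality bounds the probability on the right by $\frac12$. So
\[
\E_{\mu_p}(\partial_jf-2b_j)_+=\int_{2b_j}^\infty\Pr_{\mu_p}[\partial_jf>a]\,da\le2^{1-t}\int_0^\infty\Pr_{\mu_{p/t}}[\partial_jf>a]\,da=2^{1-t}b_j .
\]
Summing over $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lip}]
The function $\bar f(x)=f(\one-x)$ is submodular, and $\partial_j\bar f(x)=-\partial_jf(\one-x)$. Apply Lemma~\ref{lem:excess} with $p=\delta/2$ to $f$ and to $\bar f$, obtaining numbers $b_j$ and $\bar b_j$. Set $m_j=2b_j+2\bar b_j$. Then $\|m\|_1\le4t/p=K$. Define
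\[
u(x)=\sum_j\E_{\mu_{x/2}}(\partial_jf-m_j)_+,\qquad
v(x)=\sum_j\E_{\mu_{(\one+x)/2}}(-\partial_jf-m_j)_+,\qquad e=\frac{u+v}2 .
\]

The function $u$ is non-increasing, and a $\delta$-bounded $D$ dominates $\mu_\delta$. If $x\sim\mu_\delta$, then a sample from $\mu_{x/2}$ has law $\mu_p$. Hence
\[
\E_Du\le\E_{\mu_\delta}u=\sum_j\E_{\mu_p}(\partial_jf-m_j)_+\le\frac{4t\,2^{-t}}\delta\le\eta ,
\]
where we used $t\,2^{-t/2}\le2$ and $2^{-t/2}\le\delta\eta/8$. The function $v$ is the analogue of $u$ for $\bar f$, evaluated at $\one-x$, and the law of $\one-x$ is also $\delta$-bounded. So $\E_Dv\le\eta$ as well. This proves part 2.

Let $x,y\in\zon$ and $z=(1-s)x+sy$ with $0\le s\le\frac12$. Then $x/2\le z\le(\one+x)/2$ in every coordinate, so
\[
\partial_jF\big((\one+x)/2\big)\le\partial_jF(z)\le\partial_jF(x/2).
\]
By Jensen's inequality, $\sum_j(|\partial_jF(z)|-m_j)_+\le u(x)+v(x)=2e(x)$. It follows that the derivative of $F'(z)$ with respect to $s$ has absolute value at most $d_m(x,y)+2e(x)$. For $\frac12\le s\le1$ the same holds with $e(y)$ in place of $e(x)$. Integrating over $s\in[0,1]$ gives
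\begin{equation}\label{eq:pair}
|f'(x)-f'(y)|\le d_m(x,y)+e(x)+e(y).
\end{equation}
Now let $g(x)=\min_y\{f'(y)+e(y)+d_m(x,y)\}$. This function is $m$-Lipschitz. The choice $y=x$ shows $g\le f'+e$, and \eqref{eq:pair} shows $g\ge f'-e$.
\end{proof}

\subsection{Additive Approximation}

The variables of the junta are chosen from the weights alone.

\begin{algorithm}\label{alg:sample}
Given nonzero weights $m$ with $\|m\|_1\le K$ and an integer $k\ge1$:
\begin{itemize}
\item Let $H=\{j:m_j\ge K/k\}$.
\item Draw $j_1,\dots,j_k$ independently, each equal to $j$ with probability $m_j/\|m\|_1$.
\item Return $J=H\cup\{j_1,\dots,j_k\}$.
\end{itemize}
\end{algorithm}

Clearly $|J|\le2k$ and $\sum_{j\notin H}m_j^2\le K^2/k$. If $m=0$, Lipschitz functions are constant and we take $J=\emptyset$.

\begin{lemma}\label{lem:sample}
Let $D$ be $\kappa$-tame, let $g$ be $m$-Lipschitz, and let $q\ge2$ be even. For each outcome of Algorithm~\ref{alg:sample} there is a function $h$ of $x_J$ such that
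\[
\|g-h\|_q=O\big(K\sqrt{\kappa q/k}\big),
\]
where the norm is over both $x\sim D$ and the choices of the algorithm.
\end{lemma}

\begin{proof}
For a vector $w$ with $|w_j|\le m_j$ for all $j$, define
\[
\hat w(x)=\frac{\|m\|_1}k\sum_{i=1}^k\frac{w_{j_i}}{m_{j_i}}\,x_{j_i}.
\]
This is a function of $x_J$. For fixed $x$ it is an average of $k$ independent variables in $[-K,K]$ with mean $w\cdot x$. So $\hat w(x)-w\cdot x$ is $K/\sqrt k$-subgaussian. We treat the three kinds of distributions in turn.

\smallskip
(a) Complementing coordinates preserves the Lipschitz property, so assume that $D$ is log-supermodular. Let $\ell(x)=m\cdot x$. Work under any restriction of $D$, and write $\bar\phi=\phi-\E\phi$. Both $g_1=(\ell+g)/2$ and $g_2=(\ell-g)/2$ are monotone, and $g_1+g_2=\ell$. Since $q-1$ is odd, $\bar g_1^{\,q-1}$ is monotone. The FKG inequality gives $\Cov(\bar g_1^{\,q-1},g_2)\ge0$. With H\"older's inequality this yields
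\[
\E\,\bar g_1^{\,q}=\Cov(\bar g_1^{\,q-1},g_1)\le\Cov(\bar g_1^{\,q-1},\ell)\le\|\bar g_1\|_q^{q-1}\,\|\bar\ell\|_q .
\]
So $\|\bar g_1\|_q\le\|\bar\ell\|_q$. The same holds for $g_2$, and hence $\|\bar g\|_q\le2\|\bar\ell\|_q$. Apply this conditionally on $x_J$, take $h=\E[g\mid x_J]$, and average the $q$-th powers. We get
\[
\|g-h\|_q\le2\big\|\ell-\E[\ell\mid x_J]\big\|_q\le4\|\ell-\hat m\|_q=O\big(K\sqrt{q/k}\big).
\]
The second inequality holds because $\hat m$ is a function of $x_J$ and conditional expectation is a contraction.

\smallskip
(b) Take $h=\E[g\mid x_J]$. Given $J$ and $x_J$, the difference $g-h$ is $K\sqrt{\kappa/k}$-subgaussian by the definition of weak dependence.

\smallskip
(c) Let the components be $\mu_{p^1},\dots,\mu_{p^r}$, and let $Z$ be the index of the component that produced $x$. Let $G$ be the multilinear extension of $g$, so that $|\partial_jG|\le m_j$. Given $Z$ and $x_H$, the other coordinates are independent. By McDiarmid's inequality, $g(x)-G(x_H,p^Z_{\bar H})$ is $K/\sqrt k$-subgaussian.

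It remains to estimate $p^Z$. For $a,b\in[r]$ let $w^{ab}_j=m_j\,\sgn(p^a_j-p^b_j)$ for $j\notin H$, and $w^{ab}_j=0$ for $j\in H$. Put
\[
\Xi(c)=\max_{a,b}\big|\hat w^{ab}(x)-w^{ab}\cdot p^c\big| ,
\]
and let $Y$ minimize $\Xi(c)$ over $c\in[r]$. Then $Y$ is a function of $x_J$. Both $\hat w^{ab}(x)-w^{ab}\cdot x$ and $w^{ab}\cdot(x-p^Z)$ are $K/\sqrt k$-subgaussian, so $\|\Xi(Z)\|_q=O(K\sqrt{(q+\log r)/k})$. Moreover
\[
\sum_{j\notin H}m_j|p^Z_j-p^Y_j|=w^{ZY}\cdot(p^Z-p^Y)\le\Xi(Z)+\Xi(Y)\le2\,\Xi(Z).
\]
Thus $h=G(x_H,p^Y_{\bar H})$ is within $2\,\Xi(Z)$ of $G(x_H,p^Z_{\bar H})$. Since $q+\log r\le q\kappa$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:junta}]
Apply Theorem~\ref{thm:lip} with $\eta=\eps^2/4$. As $|f-g|\le1$, we have $\|f-g\|_2\le\eps/2$. Apply Lemma~\ref{lem:sample} with $q=2$ and $k$ a large constant times $\kappa K^2/\eps^2$. For some outcome of the algorithm, $\|g-h\|_2\le\eps/2$.
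\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ising}, part 1]
The model is $\delta$-bounded with $\delta=(1+e^{2\Delta|\beta|})^{-1}$. It is of type (a) if $\beta\ge0$ or the graph is bipartite. It is of type (b) if $-\beta_c<\beta<0$, by Fact~\ref{fact:clv}. Apply Theorem~\ref{thm:junta}.
\end{proof}

\subsection{Multiplicative Approximation}

An additive bound says little at points where $f$ is much smaller than its maximum. The next lemma shows that a few variables account for all such points.

\begin{lemma}\label{lem:quantile}
Let $f$ be XOS and let $D$ be $\delta$-bounded. Suppose that the event $A=\{f\le\theta\}$ has probability at least $\pi>0$, and put $p_i=\Pr_D[x_i=1\mid A]$.
\begin{enumerate}
\item The set $B=\{i:p_i<\delta/2\}$ has at most $\frac{32}\delta\ln\frac3\pi$ elements.
\item If $0<p\le1$ and $p_i\ge p$ for all $i\in S$, then $f(S)\le\theta/p$.
\end{enumerate}
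\end{lemma}

\begin{proof}
Assume $B\ne\emptyset$. Given $A$, the mean of $|x\cap B|$ is less than $\delta|B|/2$. By Markov's inequality, $\Pr_D[|x\cap B|<\frac34\delta|B|]\ge\pi/3$. Since $D$ dominates $\mu_\delta$, the Chernoff bound shows that this probability is at most $e^{-\delta|B|/32}$. This proves part 1.

For part 2, take a function $c_0+\sum_ic_ix_i$ from the definition of $f$ that attains the maximum at $S$. Then $\theta\ge\E[f\mid A]\ge c_0+p\sum_{i\in S}c_i\ge pf(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Let $\theta$ be the least value with $\Pr[f\le\theta]\ge\eps/3$, so that $\Pr[f<\theta]<\eps/3$. Take $B$ from Lemma~\ref{lem:quantile}, and let $M=f(\bar B)\le2\theta/\delta$. If $M=0$, then \eqref{eq:subadd} shows that $f$ depends only on $x_B$. Assume $M>0$.

Write $x=(z,y)$ with $z=x_B$, and put $f_z(y)=f(z,y)/M$. The function $f_{\bf 0}$ is submodular with range in $[0,1]$, and $0\le\partial_jf_z\le\partial_jf_{\bf 0}$ for every $z$. Let $\gamma'=\gamma\delta/12$. Apply Lemma~\ref{lem:lip} to $f_{\bf 0}$ with $\eta=\gamma'\eps/3$. We obtain one weight vector $m$, one function $e$, and $m$-Lipschitz functions $g_z$ with $|f_z-g_z|\le e$ for all $z$. The law of $y$ is $\delta$-bounded, so $\Pr[e(y)>\gamma']\le\eps/3$.

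Let $q$ be the least even integer with $2^{-q}\le\eps/3$. Run Algorithm~\ref{alg:sample} once, with $k$ a large constant times $\kappa qK^2/\gamma'^2$. For each $z$, apply Lemma~\ref{lem:sample} to $g_z$ and the law of $y$ given $z$. This gives functions $h_z$ of $y_J$ such that $\E|g_z(y)-h_z(y)|^q\le(\gamma'/2)^q$, where the expectation is over $z$, $y$ and the algorithm. Fix an outcome of the algorithm for which this inequality holds. Then $\Pr[|g_z(y)-h_z(y)|>\gamma']\le\eps/3$.

With probability at least $1-\eps$ we therefore have both $f(x)\ge\theta$ and
\[
|f(x)-Mh_z(y)|\le2\gamma'M\le\gamma\theta/3 .
\]
In that event $h(x)=Mh_z(y)+\gamma\theta/3$ satisfies $f\le h\le(1+\gamma)f$. The function $h$ depends on at most $|B|+2k=O(\frac{\kappa}{\gamma^2\delta^4}\log^3\frac1{\gamma\delta\eps})$ variables.
\end{proof}

\section{Junta Approximations of XOS Functions}\label{sec:xos}

We use Theorem 1.3 of \cite{FV16}: under the uniform distribution, a self-bounding function with range in $[0,1]$ is within $\ell_2$-error $\eps$ of a junta of size $2^{O(1/\eps^2)}$. It applies to XOS functions as defined here, since they are monotone and satisfy $\sum_{j\in x}\partial_jf(x)\le f(x)$.

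\begin{proof}[Proof of Theorem~\ref{thm:xos}]
Let $\theta$ be the least value with $\Pr[f\le\theta]\ge\eps/2$, and take $B$ from Lemma~\ref{lem:quantile}. Then $|B|=O(\frac1\delta\log\frac1\eps)$ and $f(\bar B)\le2\theta/\delta$. Define $M(x)=f(x\cap B)+f(\bar B)$, which depends only on $x_B$. By \eqref{eq:subadd}, $f\le M\le f+2\theta/\delta$. So $M\le(1+\frac2\delta)f$ whenever $f\ge\theta$, and this has probability at least $1-\eps/2$. That is the first statement.

Now let $D$ be uniform, so $\delta=\frac12$ and $M\le5f$ whenever $f\ge\theta$. On each subcube $x_B=z$, the function $M$ is constant and $f$ is an XOS function with range in $[0,M]$. Approximate it there by a junta $h_z$ with $\ell_2$-error at most $\frac{\gamma M}{10}\sqrt{\eps/2}$. By Chebyshev's inequality, $|f-h_z|\le\gamma M/10$ with probability at least $1-\eps/2$. Hence, with probability at least $1-\eps$, the function $h=h_z+\gamma M/10$ satisfies $f\le h\le f+\gamma M/5\le(1+\gamma)f$. It depends on at most $|B|+2^{|B|}\cdot2^{O(1/(\gamma^2\eps))}=2^{O(1/(\gamma^2\eps))}$ variables.
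\end{proof}

\section{Lower Bound Examples}\label{sec:lb}

We give three examples. The first shows that boundedness alone does not imply a junta theorem. The second embeds the first in an antiferromagnetic Ising model. The third separates XOS functions from submodular ones.

\subsection{Lower Bound For Noisy Codes}

In this section a point is written as $\sigma=2x-\one$, and the \emph{overlap} of $c,\sigma\in\{-1,1\}^n$ is $c\cdot\sigma/n$. Fix $\rho\in(0,1)$. All constants may depend on $\rho$, and $n$ is large.

Let $c_0>0$ be a small constant. By Hoeffding's inequality and a union bound, there is a binary linear code of length $n$ and dimension $\lfloor c_0n\rfloor$ in which distinct words have overlap at most $\rho^2/18$ in absolute value. The codewords and their complements form $N=2^{\lfloor c_0n\rfloor+1}$ \emph{centers} $c^1,\dots,c^N$. Any two centers have overlap at most $\rho^2/18$. Let $D_\rho$ be the law of a uniformly random center in which each bit is flipped with probability $(1-\rho)/2$.

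\begin{lemma}\label{lem:shatter}
There is $\eps_0>0$ with the following property. Let $n'\le\poly(n)$, and let $D$ be a distribution on $\zo^{n'}$ whose marginal on the first $n$ coordinates is pointwise at least $\frac12D_\rho$. Then, under $D$:
\begin{enumerate}
\item some monotone submodular function with range in $[0,1]$ has $\ell_1$-distance at least $\eps_0$ from every junta of size $\frac12\log N$;
\item learning such functions to $\ell_1$-error $\eps_0$ takes $\Omega(N)$ examples or value queries.
\end{enumerate}
\end{lemma}

\begin{proof}
Our functions depend only on the first $n$ coordinates. Suppose that $L'\ge1$ centers have overlap at least $\rho/3$ with one point. Applying Cauchy--Schwarz to their sum gives $L'^2\rho^2/9\le L'+L'^2\rho^2/18$. So $L'\le L:=18/\rho^2$.

Fix a smooth $\phi:\RR\to[0,1]$ that is $0$ on $(-\infty,\rho/2]$ and $1$ on $[3\rho/4,\infty)$. Choose $\nu>0$ with $\nu L\max\{1,\|\phi'\|_\infty,\|\phi''\|_\infty\}\le\frac18$. For $s\in\zo^N$ define
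\[
f_s(x)=\frac{|x|}n-\frac{|x|^2}{4n^2}+\nu\sum_{a=1}^Ns_a\,\phi\Big(\frac{c^a\cdot\sigma}n\Big).
\]
The first two terms together lie in $[0,\frac34]$. They have first derivatives at least $\frac1{2n}$ and mixed second derivatives equal to $-\frac1{2n^2}$. Flipping a bit changes an overlap by $2/n$, so at most $L$ centers contribute to any first or second derivative of the last term. That term therefore lies in $[0,\frac18]$, its first derivatives are at most $\frac1{4n}$ in absolute value, and its mixed second derivatives are at most $\frac1{2n^2}$. Thus $f_s$ is monotone and submodular, with range in $[0,1]$.

Let $R_a$ be the set of points that have overlap at least $3\rho/4$ with $c^a$ and at most $\rho/2$ with all other centers. These sets are disjoint. A noisy copy of $c^a$ has expected overlap $\rho$ with $c^a$ and at most $\rho^3/18$ with any other center. By Hoeffding's inequality it lies outside $R_a$ with probability at most $Ne^{-\rho^2n/32}$, which is below $\frac12$ when $c_0$ is small. Hence $D(R_a)\ge\frac1{4N}$.

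On $R_a$ the function $f_s$ depends on $s$ only through the term $\nu s_a$. So for any fixed $h$, at least one of the two values of $s_a$ makes $\E[|h-f_s|\mid R_a]\ge\nu/2$. Suppose that at least $N/2$ bits of $s$ are uniformly random and the others are fixed. By the Chernoff bound, with probability $1-e^{-\Omega(N)}$ this inequality holds for at least $N/5$ indices $a$, and then
\begin{equation}\label{eq:far}
\E_D|h-f_s|\ge\frac N5\cdot\frac1{4N}\cdot\frac\nu2=\frac\nu{40}.
\end{equation}

For part 1 we may assume that juntas have range in $[0,1]$. Round their values down to multiples of $\nu/100$. The number of rounded juntas of size $\frac12\log N$ is at most $n'^{\log N}(100/\nu+1)^{\sqrt N}=e^{o(N)}$. By a union bound, some $s$ satisfies \eqref{eq:far} for all of them. We may take $\eps_0=\nu/100$.

For part 2 choose $s$ uniformly. Each value of $f_s$ is determined by at most $L$ bits of $s$, whose positions depend only on the point. Reveal these bits to the learner. After at most $N/(2L)$ examples or queries, at least $N/2$ bits remain uniformly random, so \eqref{eq:far} holds for its hypothesis with probability $1-o(1)$.
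\end{proof}

Taking $D=D_\rho$ with $\rho=1-2\delta$ gives the following.

\begin{theorem}\label{thm:smooth-lb}
For every $\delta<\frac12$ there is $\eps_0>0$ such that, for all large $n$, some $\delta$-bounded mixture of $r=2^{\Theta(n)}$ product distributions has the following properties. Approximating monotone submodular functions with range in $[0,1]$ to $\ell_1$-error $\eps_0$ needs juntas of size $\Omega(\log r)=\Omega(n)$. Learning them to this error needs $2^{\Omega(n)}$ examples or value queries.
\end{theorem}

\subsection{Lower Bound For The Antiferromagnetic Ising Model}

We use the gadgets introduced by Sly \cite{Sly10} and extended to the Ising model in \cite{SS14,GSV16}. The statement below is the zero-field case of the property that \cite{CGG16} calls nearly-independent phase-correlated spins, and establishes throughout the antiferromagnetic non-uniqueness region. The two phases can be given equal weight because the model is invariant under flipping all spins.

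\begin{fact}\label{fact:gadget}
Let $\Delta\ge3$ and $\beta<-\beta_c$. There is $\rho\in(0,1)$ such that for all $t\ge1$ and $\xi\in(0,1)$ the following graph exists. It has $\poly(t/\xi)$ vertices and maximum degree at most $\Delta$. It has disjoint sets $W^+,W^-$ of $t$ \emph{terminals} each, all of degree at most $\Delta-1$. Under the Ising model, the law of the terminal spins is pointwise within a factor $1\pm\xi$ of the following \emph{ideal} law: draw a uniform \emph{phase} $\tau\in\{-1,1\}$, and then draw the spins independently, with mean $\rho\tau$ on $W^+$ and $-\rho\tau$ on $W^-$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:ising}, part 2]
Take $\rho$ from Fact~\ref{fact:gadget}, and take the code of length $n$ defined above. We build an Ising model on $\poly(n)$ vertices to which Lemma~\ref{lem:shatter} applies. Adding isolated vertices then covers all large sizes.

We first express the centers as the maximizers of a quadratic form. Let $S_1,S_2,\dots$ be at most $n$ parity checks defining the code. With auxiliary bits $y_{il}$, put
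\[
\mathcal E(x,y)=\sum_i\Big(\sum_{j\in S_i}x_j-2\sum_{l=0}^{\lceil\log n\rceil}2^ly_{il}\Big)^2 .
\]
The zeros of $\mathcal E$ correspond one-to-one to the codewords $x$. Introduce a sign $\tau_u$ for each variable $u$ of $\mathcal E$ and one more sign $\tau_0$, and substitute $(1+\tau_0\tau_u)/2$ for variable $u$. Let $U$ index all these signs. Since $\tau_0^2=1$, the function $4\mathcal E$ becomes a constant minus
\[
A(\tau)=\sum_{u<v}A_{uv}\tau_u\tau_v ,
\]
where the $A_{uv}$ are integers of size $\poly(n)$. The form $A$ has exactly $N$ maximizers. Their restrictions to the $n$ code variables are the $N$ centers.

Take one gadget for each $u\in U$, with $\xi=1/(20|U|)$. For each pair $u<v$ add $T|A_{uv}|$ edges, with $T$ fixed below. They join $W_u^+$ to $W_v^-$ if $A_{uv}>0$, and $W_u^+$ to $W_v^+$ if $A_{uv}<0$. Each terminal is used at most once, so the maximum degree is at most $\Delta$. For each code variable $u$ leave one terminal of $W_u^+$ unused, and call these $n$ vertices the \emph{outputs}.

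The joint law of all terminals is proportional to the product of the gadget laws and a factor $1+\sigma\sigma'\tanh\beta$ for each added edge with end spins $\sigma,\sigma'$. First suppose that each gadget has the ideal law. Given the phases, the factor of an edge between gadgets $u$ and $v$ has expectation
\[
1+\rho^2|\tanh\beta|\,\sgn(A_{uv})\,\tau_u\tau_v\ \propto\ \exp\big(\lambda\,\sgn(A_{uv})\,\tau_u\tau_v\big),\qquad\lambda=\mathrm{artanh}(\rho^2|\tanh\beta|)>0 .
\]
The added edges are disjoint, so the phases have law proportional to $\exp(\lambda TA(\tau))$. Given the phases, the outputs are independent with means $\rho\tau_u$. Choose $T=O(|U|)$ with $2^{|U|}e^{-\lambda T}\le\frac1{10}$. Since $A$ takes integer values, each maximizer then has probability at least $\frac{10}{11N}$. So the law of the outputs is pointwise at least $\frac{10}{11}D_\rho$.

Returning to the true gadget laws multiplies every probability by at least $\big(\frac{1-\xi}{1+\xi}\big)^{|U|}\ge\frac9{10}$. Hence the true law of the outputs is pointwise at least $\frac12D_\rho$. Each gadget needs only $\poly(n)$ terminals, so the graph has $\poly(n)$ vertices. Lemma~\ref{lem:shatter} completes the proof.
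\end{proof}

\subsection{Lower Bound For XOS Functions}

\begin{theorem}\label{thm:xos-lb}
For infinitely many $n$ there are a $\frac14$-bounded log-supermodular distribution and an XOS function $f:\zon\to[0,1]$ such that every junta within $\ell_1$-error $\frac1{100}$ of $f$ has size $\Omega(n/\log n)$.
\end{theorem}

\begin{proof}
Let $N$ be large and even. Split $[n]$ into $N$ independent blocks $B_i$ of size $b=\lceil64\ln N\rceil$. Each block is \emph{high} with probability $1/N$. Its bits are independent, with mean $\frac34$ if it is high and $\frac14$ otherwise. This distribution is $\frac14$-bounded. The probability of a pattern with $t$ ones in a block is a positive combination of $3^t$ and $3^{-t}$, and so it is log-convex in $t$. Hence the distribution is log-supermodular.

Let $f(x)=\frac1b\max_i|x\cap B_i|$. By Hoeffding's inequality, except with probability $2/N$, we have $f\ge\frac58$ if some block is high and $f\le\frac38$ if none is. A junta $h$ of size at most $N/2$ ignores some $N/2$ blocks. With probability at least $\frac12$, none of the other $N/2$ blocks is high. Condition on such an outcome of those blocks, including their bits; this fixes $h$. Among the ignored blocks, some is high with probability at least $\frac14$, and none is high with probability at least $\frac14$. Therefore $|f-h|\ge\frac18$ with probability at least $\frac18-\frac2N$, and $\E|f-h|>\frac1{100}$.
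\end{proof}

In view of Lemma~\ref{lem:sample}, Theorem~\ref{thm:lip} also fails for XOS functions.

\section{Applications to Learning}\label{sec:learn}

\subsection{Learning Submodular Functions}

For a set $J$, the best approximation of $f$ by a function of $x_J$ is $h_J=\E[f\mid x_J]$. Averaging the labels within each cell $x_J=z$ estimates $h_J$ to $\ell_2$-error $\zeta$ from $2^{|J|}\poly(1/\zeta)$ examples. So the task is to find $J$.

\begin{proof}[Proof of Theorem~\ref{thm:learn}, parts 1 and 2]
By Theorem~\ref{thm:junta}, some junta of size $k'=O(k)$ has error at most $\eps/2$. For fixed $J$ of this size, the $[0,1]$-valued functions of $x_J$ have pseudo-dimension $2^{k'}$. Uniform convergence and a union bound over $J$ show that $(2^{k'}+k'\log n)\poly(1/\eps)$ examples suffice for least squares over all such juntas. Trying every $J$ gives part 1.

The weights in Lemma~\ref{lem:lip} are expectations of bounded functions of $\partial_jf$ under known product distributions. With $\poly(n)$ value queries we can therefore find, with high probability, numbers $m'_j\in[m_j,m_j+\frac1n]$. An $m$-Lipschitz function is $m'$-Lipschitz, and $\|m'\|_1\le K+1$. Run Algorithm~\ref{alg:sample} on $m'$ with $O(k)$ samples. By the proof of Theorem~\ref{thm:junta} and Markov's inequality, $\|f-h_J\|_2\le\eps/2$ with probability at least $\frac9{10}$. This gives part 2.
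\end{proof}

For part 3 we show that greedy selection by covariance works. It does not need the weights.

\begin{proof}[Proof of Theorem~\ref{thm:learn}, part 3]
Take $m$ and $g$ from Theorem~\ref{thm:lip} with $\eta=\eps^2/16$, so that $\|f-g\|_2\le\eps/4$ and $\|m\|_1\le K$. For a set $J$ let
\[
V(J)=\E(f-h_J)^2,\qquad c_j(J)=\E[(f-h_J)x_j]=\E\,\Cov(f,x_j\mid x_J).
\]
Start with $J=\emptyset$. In each of $\lceil16K^2/\eps^2\rceil$ rounds, estimate all $c_j(J)$ within $\zeta=\eps^2/(32K)$, and add to $J$ the index with the largest estimate.

Both $f$ and $m\cdot x-g$ are monotone. The FKG inequality, applied conditionally on $x_J$, gives $c_j\ge0$ and $\E[(f-h_J)g]\le\sum_jm_jc_j$. So, as long as $V=V(J)>\eps^2/4$,
\[
V=\E[(f-h_J)g]+\E[(f-h_J)(f-g)]\le K\max_jc_j+\frac\eps4\sqrt V\le K\max_jc_j+\frac V2 .
\]
Thus $\max_jc_j\ge V/(2K)\ge4\zeta$, and the chosen index $j$ has $c_j\ge V/(4K)$. The function $h_J+4c_j(x_j-\frac12)$ has squared error $V-4c_j^2$. Hence
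\[
V(J\cup\{j\})\le V-\frac{V^2}{4K^2},
\]
and $1/V$ increases by at least $1/(4K^2)$ in each such round. Since $V$ never increases, at the end $V\le\eps^2/4$.

In each round we estimate $h_J$ to error $\zeta/2$, and then estimate the $n$ correlations from $\poly(1/\zeta)\log n$ fresh examples. As $|J|=O(k)$, the total cost is as claimed.
\end{proof}

\subsection{PMAC Learning of XOS Functions}

\paragraph{The algorithm.} Each step uses fresh examples.
\begin{enumerate}
\item Draw $O(1/\eps^2)$ examples. Let $\theta$ be the least value such that at least an $\eps/4$ fraction of the labels are at most $\theta$.
\item Estimate each $p_i=\Pr[x_i=1\mid f\le\theta]$ within $\delta/8$, using $O(\log n/(\eps\delta^2))$ examples. Let $J$ be the set of indices whose estimate is below $3\delta/8$.
\item Draw $t=\lceil20\cdot2^{|J|}/\eps\rceil$ examples. Let $h(x)$ be the largest label of an example that agrees with $x$ on $J$, or $0$ if there is none.
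\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:pmac}]
With probability at least $\frac9{10}$, the empirical distribution function in Step 1 is everywhere within $\eps/8$ of the true one, and the estimates in Step 2 are accurate. Assume this. Then $\Pr[f\le\theta]\ge\eps/8$ and $\Pr[f<\theta]\le\eps/2$. Also $p_i<\delta/2$ for $i\in J$, and $p_i\ge\delta/4$ for $i\notin J$. Lemma~\ref{lem:quantile} gives $|J|\le\frac{32}\delta\ln\frac{24}\eps$ and $f(\bar J)\le4\theta/\delta$. (The algorithm stops if $J$ is larger.) By \eqref{eq:subadd},
\[
h(x)\le f(x\cap J)+f(\bar J)\le f(x)+4\theta/\delta ,
\]
and this is at most $(1+\frac4\delta)f(x)$ whenever $f(x)\ge\theta$.

For the other inequality, consider the $t$ examples of Step 3 together with a test point. These $t+1$ points are exchangeable, and at most $2^{|J|}$ of them have a strictly larger label than every other point in their cell. So the expected value of $\Pr_D[f>h]$ is at most $2^{|J|}/(t+1)\le\eps/20$. By Markov's inequality, $\Pr_D[f>h]\le\eps/2$ with probability at least $\frac9{10}$. The running time follows from $2^{|J|}=(1/\eps)^{O(1/\delta)}$.
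\end{proof}

\section{Discussion and Open Problems}

Our results locate the threshold for the Ising model, but they do not characterize the individual distributions under which submodular functions are juntas. By Theorem~\ref{thm:lip}, it is enough that a bounded distribution have small juntas for Lipschitz functions. We have not shown that this condition is necessary. The critical coupling $\beta=-\beta_c$ also remains open.

On the algorithmic side, we obtain running time $\poly(n)\,2^{\poly(1/\eps)}$ from random examples alone only for monotone functions and log-supermodular distributions. It would be useful to have this bound for every tame distribution. Finally, we do not know the right size of a multiplicative junta for XOS functions under the uniform distribution. In particular, could it be polynomial in $1/\eps$ for fixed $\gamma$?

\begin{thebibliography}{99}
\small
\bibitem{AUV26} M.~Adamczyk, R.~Ueltzen and J.~Vondr\'ak. Optimal universal sets for submodular functions. arXiv:2611.23637, 2026.
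\bibitem{BDF12} A.~Badanidiyuru, S.~Dobzinski, H.~Fu, R.~Kleinberg, N.~Nisan and T.~Roughgarden. Sketching valuation functions. In \emph{SODA}, 2012.
\bibitem{BCIW12} M.-F.~Balcan, F.~Constantin, S.~Iwata and L.~Wang. Learning valuation functions. In \emph{COLT}, 2012.
\bibitem{BH18} M.-F.~Balcan and N.~Harvey. Submodular functions: learnability, structure, and optimization. \emph{SIAM J. Comput.}, 47(3), 2018.
\bibitem{BBL09} J.~Borcea, P.~Br\"and\'en and T.~Liggett. Negative dependence and the geometry of polynomials. \emph{J. Amer. Math. Soc.}, 22, 2009.
\bibitem{CGG16} J.-Y.~Cai, A.~Galanis, L.~A.~Goldberg, H.~Guo, M.~Jerrum, D.~\v{S}tefankovi\v{c} and E.~Vigoda. \#BIS-hardness for 2-spin systems on bipartite bounded degree graphs in the tree non-uniqueness region. \emph{J. Comput. Syst. Sci.}, 82, 2016.
\bibitem{CGMV26} G.~Chandrasekaran, J.~Gaitonde, A.~Moitra and A.~Vasilyan. Low-degree learning from localization schemes. arXiv:2604.06109, 2026.
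\bibitem{CLV21} Z.~Chen, K.~Liu and E.~Vigoda. Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion. In \emph{STOC}, 2021.
\bibitem{CKKL12} M.~Cheraghchi, A.~Klivans, P.~Kothari and H.~Lee. Submodular functions are noise stable. In \emph{SODA}, 2012.
\bibitem{DV13} S.~Dobzinski and J.~Vondr\'ak. Communication complexity of combinatorial auctions with submodular valuations. In \emph{SODA}, 2013.
\bibitem{FKV13} V.~Feldman, P.~Kothari and J.~Vondr\'ak. Representation, approximation and learning of submodular functions using low-rank decision trees. In \emph{COLT}, 2013.
\bibitem{FV15} V.~Feldman and J.~Vondr\'ak. Tight bounds on low-degree spectral concentration of submodular and XOS functions. In \emph{FOCS}, 2015.
\bibitem{FV16} V.~Feldman and J.~Vondr\'ak. Optimal bounds on approximation of submodular and XOS functions by juntas. \emph{SIAM J. Comput.}, 45(3), 2016. arXiv:1307.3301.
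\bibitem{FKG71} C.~Fortuin, P.~Kasteleyn and J.~Ginibre. Correlation inequalities on some partially ordered sets. \emph{Comm. Math. Phys.}, 22, 1971.
\bibitem{Fri98} E.~Friedgut. Boolean functions with low average sensitivity depend on few coordinates. \emph{Combinatorica}, 18, 1998.
\bibitem{GSV16} A.~Galanis, D.~\v{S}tefankovi\v{c} and E.~Vigoda. Inapproximability of the partition function for the antiferromagnetic Ising and hard-core models. \emph{Combin. Probab. Comput.}, 25, 2016.
\bibitem{GV06} M.~Goemans and J.~Vondr\'ak. Covering minimum spanning trees of random subgraphs. \emph{Random Struct. Algorithms}, 29, 2006.
\bibitem{GHRU11} A.~Gupta, M.~Hardt, A.~Roth and J.~Ullman. Privately releasing conjunctions and the statistical query barrier. In \emph{STOC}, 2011.
\bibitem{JS93} M.~Jerrum and A.~Sinclair. Polynomial-time approximation algorithms for the Ising model. \emph{SIAM J. Comput.}, 22, 1993.
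\bibitem{KLMM23} F.~Koehler, N.~Lifshitz, D.~Minzer and E.~Mossel. Influences in mixing measures. Preprint, 2023.
\bibitem{New80} C.~Newman. Normal fluctuations and the FKG inequalities. \emph{Comm. Math. Phys.}, 74, 1980.
\bibitem{PP14} R.~Pemantle and Y.~Peres. Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures. \emph{Combin. Probab. Comput.}, 23, 2014.
\bibitem{SST14} A.~Sinclair, P.~Srivastava and M.~Thurley. Approximation algorithms for two-state anti-ferromagnetic spin systems on bounded degree graphs. \emph{J. Stat. Phys.}, 155, 2014.
\bibitem{Sly10} A.~Sly. Computational transition at the uniqueness threshold. In \emph{FOCS}, 2010.
\bibitem{SS14} A.~Sly and N.~Sun. Counting in two-spin models on $d$-regular graphs. \emph{Ann. Probab.}, 42, 2014.
\bibitem{Yat85} Y.~Yatracos. Rates of convergence of minimum distance estimators and Kolmogorov's entropy. \emph{Ann. Statist.}, 13, 1985.
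\end{thebibliography}

\end{document}
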